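# Comparing Degree Matrices in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the question of whether two given degree matrices belong to finite connected graphs related by a locally injective, or by a locally surjective, homomorphism. Fiala, Paulusma and Telle placed both problems in NP. We show that each is equivalent to the feasibility of one linear program of polynomial size, even when the matrix entries are given in binary. We then show that both problems are P-complete. Hardness holds for a fixed host matrix, and even when the universal covers are promised to be related by such a homomorphism. Finally, we apply the criterion to decide, in polynomial time, whether some finite cover of one graph is a subgraph of some finite cover of another. For a fixed host, we bound the number of sheets needed by an exponential in the size of the guest, and we show that this is optimal.

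**Index Terms.** degree matrix, equitable partition, locally constrained homomorphism, graph cover, linear programming, P-completeness

## I. Introduction

We study the complexity of comparing two *degree matrices*. A degree matrix describes a graph through a partition of its vertices, by recording how many neighbors a vertex of each block has in each block. Leighton's theorem says that two finite connected graphs have a common finite cover exactly when they have a common degree matrix [15]. This can be tested in polynomial time.

A covering map is bijective on every neighborhood. Asking only for injectivity or surjectivity gives two other well-studied kinds of homomorphisms, with applications in frequency assignment, distributed computing and role assignment [6]. Deciding whether a homomorphism of any of the three kinds exists between two graphs is NP-complete, even at small pathwidth [3].

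Fiala, Paulusma and Telle [8], [9], [10] extended the connection with degree matrices to the injective and surjective cases. They order two matrices $M$ and $N$ when some connected graph with matrix $M$ has a homomorphism of the given kind to some connected graph with matrix $N$. The two resulting decision problems are *Matrix Injectivity* and *Matrix Surjectivity*.

The definition puts no bound on the size of the graphs, so even decidability needs an argument. The injective problem was first shown to be in PSPACE [9], and both were then placed in NP [10]. Later, Fiala and Paulusma gave polynomial-time algorithms for the corresponding questions about universal covers [7]. That is only a necessary condition, since an embedding of universal covers need not come from finite graphs [9]. To our knowledge, membership in NP has remained the best bound for the two original problems.

We settle their complexity. In Section III we assign each block of $M$ fractionally to the blocks of $N$, and we show that finite graphs exist exactly when this can be done subject to a small linear system. The proof handles any interval of allowed multiplicities, so it treats both problems together. In Section IV we show that both are P-complete. In Section V we obtain a version of Leighton's theorem for subgraphs, with matching exponential bounds on the number of sheets. Wherever the text gives a proof sketch, the complete proof is in the Appendix.

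**Other Related Work.** The closest work is the NP bound of [10]. It also uses linear equations, but with one unknown for each way of distributing a whole neighborhood among the blocks of $N$, and there can be exponentially many of these. Our unknowns describe only single vertices and single edges. Whole neighborhoods are recovered afterwards, using the balanced edge colorings of de Werra [4].

Gluing a finite object from a solution of balance equations is an established technique. It appears in proofs of Leighton's theorem [15], [20] and in the study of periodic points of subshifts on free groups [1], [16]. Linear relaxations are known to capture common degree matrices [18]. Butti and Dalmau [2] characterize the basic relaxation of constraint satisfaction through homomorphisms and fractional isomorphisms. Our passage between vertices and blocks (Lemma 3) is an averaging argument of the kind used in [11] to shrink linear programs.

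Our lower bounds use the familiar encoding of circuits by linear constraints [5], [14]. They also use the idea, due to Průša and Werner [17], that local relaxations can express arbitrary linear equations.

## II. Preliminaries

**Locally Constrained Homomorphisms.** Graphs are simple, undirected and non-empty. They are finite, except for universal covers. We write $\Gamma(u)$ for the set of neighbors of $u$ and $A_G$ for the adjacency matrix of $G$. Throughout, $a$ and $b$ are integers with $0\le a\le b$ and $b\ge1$. We also allow $b=\infty$.

**Definition 1 ($[a,b]$-Homomorphism).** A homomorphism $f:G\to H$ is an *$[a,b]$-homomorphism* if, for every vertex $u$ of $G$ and every $q\in\Gamma(f(u))$, the number of neighbors of $u$ mapped to $q$ lies in $[a,b]$.

We call $G$ the *guest* and $H$ the *host*. The intervals $[0,1]$, $[1,\infty]$ and $[1,1]$ give the *locally injective*, *locally surjective* and *locally bijective* homomorphisms.

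**Covers.** A *cover* of a connected graph $G$ is a graph $\tilde G$ together with a locally bijective homomorphism to $G$. The edges of $\tilde G$ over an edge $uv$ form a perfect matching between the fibers of $u$ and $v$. Hence all fibers have the same size, called the number of *sheets*.

Every component of a cover is a cover. An $[a,b]$-homomorphism restricts to one on every component. The *universal cover* $T_G$ is the unique, possibly infinite, tree that covers $G$.

**Degree Matrices.** The matrices to be compared are defined as follows.

**Definition 2 (Degree Matrix).** A $k\times k$ matrix $M=(m_{ij})$ is a *degree matrix* of $G$ if the vertices of $G$ can be partitioned into non-empty blocks $V_1,\dots,V_k$ so that each vertex of $V_i$ has exactly $m_{ij}$ neighbors in $V_j$.

For example, $A_G$ is a degree matrix of $G$, with singleton blocks. The coarsest such partition gives the *degree refinement matrix*. By pulling back the partition, a degree matrix of $G$ is also a degree matrix of each of its covers.

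From here on, $M=(m_{ij})$ and $N=(n_{rs})$ are degree matrices of connected graphs, of orders $k$ and $l$. Such matrices can be recognized in polynomial time [10].

**Definition 3 (Comparison).** We write $M\to N$ if there are connected graphs $G$ and $H$, with degree matrices $M$ and $N$, and an $[a,b]$-homomorphism from $G$ to $H$.

Matrix Injectivity and Matrix Surjectivity ask whether $M\to N$ for the intervals $[0,1]$ and $[1,\infty]$, respectively.

**Balanced Splitting.** We need the following form of de Werra's theorem.

**Lemma 1 ([4]).** Let $c\ge1$ be an integer. Let $B$ be a non-negative integer matrix with every row sum equal to $c$ and every column sum in $[ac,bc]$. Then there are functions $g_1,\dots,g_c$ from rows to columns such that

1. each $g_\tau$ takes every column as a value between $a$ and $b$ times, and
2. $B(v,q)=|\{\tau: g_\tau(v)=q\}|$ for all $v$ and $q$.

*Proof.* View $B$ as a bipartite multigraph. Split each column vertex into vertices of degree $c$ and at most one vertex of smaller degree. By Kőnig's theorem [13], a bipartite multigraph of maximum degree at most $c$ has a proper edge coloring with $c$ colors.

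In such a coloring, each row $v$ meets color $\tau$ exactly once. Let $g_\tau(v)$ be the column at the other end of that edge. A column of sum $D$ meets each color $\lfloor D/c\rfloor$ or $\lceil D/c\rceil$ times, and both numbers lie in $[a,b]$. ∎

## III. Comparing Two Degree Matrices

Suppose that $f:G\to H$ witnesses $M\to N$. Give a vertex of $G$ the type $(i,r)$ if it lies in block $i$ and its image lies in block $r$. A block of $G$ may be spread over several blocks of $H$, and vertices of one type may distribute their neighbors in different ways. We discard these differences. We keep only the number of vertices of each type and the number of edges between each pair of types. These numbers satisfy the following constraints.

**Definition 4 (Weighting).** A *weighting* of $(M,N)$ consists of non-negative reals $x(i,r)$ and $y(i,r;j,s)$, for $1\le i,j\le k$ and $1\le r,s\le l$. We require that $x$ is not identically zero, and that for all indices:

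- **(W1)** $y(i,r;j,s)=y(j,s;i,r)$, and this number is $0$ if $n_{rs}=0$;
- **(W2)** $\sum_s y(i,r;j,s)=m_{ij}\,x(i,r)$;
- **(W3)** $a\,n_{rs}\,x(i,r)\le\sum_j y(i,r;j,s)\le b\,n_{rs}\,x(i,r)$.

The upper bound in (W3) is omitted when $b=\infty$.

The constraints are homogeneous and have integer coefficients. So if there is a weighting, there is a rational one and, after scaling, an integral one.

Note that (W3) imposes the local condition only on average over each type. We show that nothing is lost by this, first for adjacency matrices and then in general.

### A. Using Weightings of Vertices

Let $G$ and $H$ be connected, and let $(x,y)$ be a weighting of $(A_G,A_H)$. For an edge $uv$ of $G$, (W1) and (W2) give

$$\sum_p x(u,p)=\sum_{p,q}y(u,p;v,q)=\sum_q x(v,q).$$

Thus $\sum_p x(u,p)$ is positive and does not depend on $u$. We call it the *mass* of the weighting.

**Lemma 2.** The pair $(A_G,A_H)$ has an integral weighting of mass $d$ iff some $d$-sheeted cover of $G$ has an $[a,b]$-homomorphism to $H$. Given such a weighting, the cover and the homomorphism can be chosen so that exactly $x(u,p)$ vertices over $u$ are mapped to $p$.

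*Proof Sketch.* From a cover, count vertices and edges. From a weighting, apply Lemma 1 to the matrix $y(u,p;\cdot,\cdot)$ to obtain $x(u,p)$ admissible neighborhoods. By (W1), their loose ends can be paired up. ∎

### B. Using Weightings of Blocks

Lemma 2 does not yet give an algorithm, because a graph can be exponentially larger than its degree matrix. The next lemma removes the need to build the graphs.

**Lemma 3.** Let $M$ and $N$ be degree matrices of connected graphs $G$ and $H$. Then $(M,N)$ has a weighting iff $(A_G,A_H)$ has one.

*Proof Sketch.* In one direction, add up the weights within blocks. In the other, spread the weights evenly over the vertices and edges of the blocks. ∎

**Theorem 1.** The following are equivalent.

1. $M\to N$.
2. $(M,N)$ has a weighting.
3. For all connected graphs $G$ and $H$ with degree matrices $M$ and $N$, some finite connected cover of $G$ has an $[a,b]$-homomorphism to $H$.

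*Proof.* Suppose (1) is witnessed by $G$ and $H$. Lemma 2 with $d=1$ gives a weighting of $(A_G,A_H)$, and Lemma 3 gives (2).

Suppose (2), and let $G$ and $H$ be as in (3). By Lemma 3, $(A_G,A_H)$ has a weighting, which we may take to be integral. Any component of the cover given by Lemma 2 proves (3).

Finally, (3) implies (1), because a cover of $G$ has degree matrix $M$. ∎

**Observation.** Let $M=N$ and $a=b=1$. Put $x(i,i)=|V_i|$ and $y(i,i;j,j)=|V_i|\,m_{ij}$, and let all other weights be zero. This is a weighting, so Leighton's theorem is a special case of Theorem 1.

**Algorithm.** Write down (W1)–(W3), the non-negativity constraints and the equation $\sum_{i,r}x(i,r)=1$. This is a linear program with $kl+k^2l^2$ unknowns, and its encoding has polynomial length. Its feasibility can be tested in polynomial time [12]. We obtain our main result.

**Theorem 2.** Given $M$, $N$, $a$ and $b$ in binary, one can decide $M\to N$ in polynomial time. In particular, Matrix Injectivity and Matrix Surjectivity are in P.

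**Certificates of Failure.** A negative answer can always be explained by discharging. Let $P(i,r)$ be the polytope of non-negative real $k\times l$ matrices $B$ with the following properties:

- row $j$ sums to $m_{ij}$;
- column $s$ is zero if $n_{rs}=0$, and otherwise has its sum in $[a\,n_{rs},b\,n_{rs}]$.

The neighbor counts of any vertex of type $(i,r)$ form such a matrix. A *discharging rule* is a family of reals with $\gamma(i,r;j,s)=-\gamma(j,s;i,r)$ such that

$$\sum_{j,s}B(j,s)\,\gamma(i,r;j,s)>0\quad\text{for all }(i,r)\text{ and all }B\in P(i,r).$$

Under such a rule, every vertex of a witness would send out a positive net charge. This is impossible in a finite graph.

**Corollary 1.** $M\not\to N$ iff there is a discharging rule.

*Proof.* Regard $P(i,r)$ as a set of arrays $y$ that vanish unless their first two indices are $(i,r)$. Let $Q$ be the convex hull of the union of these sets.

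Consider non-negative $(x,y)$ with $\sum x=1$. It satisfies (W2), (W3) and the vanishing condition of (W1) iff $y=\sum x(i,r)B_{ir}$ for some $B_{ir}\in P(i,r)$, where the sum is over the types with $x(i,r)>0$. So a weighting exists iff $Q$ meets the subspace of symmetric arrays.

As $Q$ is compact and convex, it misses this subspace iff some linear functional vanishes on the subspace and is positive on $Q$. These functionals are exactly the discharging rules. Now apply Theorem 1. ∎

## IV. Hardness of Comparison

We now show that the two problems can express linear programming, using two fixed hosts.

**Definition 5 (Unit System).** A *unit system* $\mathcal E$ is a finite set of equations over non-negative variables. Each equation says that two or three distinct variables sum to $1$. Every variable occurs in at least one and at most three equations, and the incidence graph of variables and equations is connected.

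**Skeleton.** Replace each binary equation $u+v=1$ of $\mathcal E$ by

$$u+v+o=1,\qquad o+o'+w=1,$$

with fresh variables $o$, $o'$ and $w$, and call $w$ *marked*. The solutions of the new system in which all marked variables equal $1$ are the solutions of $\mathcal E$, extended by $o=o'=0$.

Let $K$ be the incidence graph of the new system. Its equation vertices have degree $3$, and its variable vertices have degree between $1$ and $3$.

**Hosts and Guests.** Take $K_{3,3}$ with sides $C=\{c_1,c_2,c_3\}$ and $\{t,f_1,f_2\}$. We read $t$ as true and $f_1,f_2$ as false.

- The host $H_I$ is $K_{3,3}$ with two leaves attached to each $c_i$ and one leaf attached to $t$. The vertices $c_i$, $t$ and $f_j$ thus have degrees $5$, $4$ and $3$.
- The guest $G_I(\mathcal E)$ is $K$ with leaves attached so that equation vertices have degree $5$, marked variables have degree $4$, and unmarked variables have degree $3$.
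- The host $H_S$ is the star with center $c$ and neighbors $t,f_1,f_2$. We attach three leaves to $c$, one to $t$, and two to each $f_j$.
- The guest $G_S(\mathcal E)$ is $K$ with three leaves attached to each equation vertex, one to each marked variable, and two to each unmarked variable.

The hosts have $13$ and $12$ vertices. In the next lemma, a *map* is a locally injective homomorphism when $*=I$, and a locally surjective homomorphism when $*=S$.

**Lemma 4.** Let $*\in\{I,S\}$ and $G=G_*(\mathcal E)$.

1. If a $d$-sheeted cover of $G$ has a map to $H_*$, then $\mathcal E$ has a solution in integer multiples of $1/d$.
2. If $\mathcal E$ has a solution, then some finite cover of $G$ has a map to $H_*$.
3. There is always a map from $T_G$ to $T_{H_*}$.

*Proof Sketch.* The leaves force each lifted equation to have exactly one true neighbor, and they force marked variables to be true. The fractions of true lifts then solve $\mathcal E$. Conversely, a solution gives a weighting, and Lemma 2 applies. On a tree, the images can be chosen greedily. ∎

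For example, the unit system $u+v=1$, $v+z=1$, $u+z=1$, $u+v+z=1$ has no solution. It gives, for both kinds of homomorphism, graphs whose universal covers are comparable while their degree matrices are not.

It is convenient to have a less restrictive format. An *additive system* has variables ranging over $[0,1]$, one equation $h+h=1$, and further equations of the form $u+v=z$. Variables may repeat within an equation. We require the incidence graph to be connected.

**Lemma 5.** From an additive system one can compute, in logarithmic space, a unit system with linearly many variables and equations. Its solutions correspond bijectively to those of the additive system, and every original variable equals one of the new variables in corresponding solutions.

*Proof.* For a variable $z$ occurring in $\kappa$ positions, introduce the variables $z_1,\bar z_1,\dots,z_\kappa,\bar z_\kappa$. Require every two consecutive variables in this list to sum to $1$. Then all $z_i$ share a value $z\in[0,1]$, and $\bar z_i=1-z$.

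Give each position its own index. Replace $u+v=z$ by $u_i+v_j+\bar z_\ell=1$, and replace $h+h=1$ by $h_1+h_2=1$. The variables within each equation are now distinct, and each variable occurs in between one and three equations. Connectivity is preserved. ∎

**Theorem 3.** Matrix Injectivity and Matrix Surjectivity are P-complete under logarithmic-space reductions. This holds with $N$ fixed to be $A_{H_I}$ and $A_{H_S}$, respectively. It also holds under the promise that the universal covers are related by a homomorphism of the required kind.

*Proof Sketch.* Encode a Boolean circuit as an additive system, with $0$ for false and $h=1/2$ for true. Then apply Lemmas 5 and 4. ∎

## V. Finding Subgraphs in Finite Covers

Leighton's theorem tells us when two graphs have isomorphic finite covers. We now ask when a finite cover of the first is contained in a finite cover of the second. The example after Lemma 4 shows that containment of universal covers is not enough.

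**Corollary 2.** Let $G$ and $H$ be connected graphs with degree matrices $M$ and $N$. Some finite connected cover of $G$ is isomorphic to a subgraph of a finite connected cover of $H$ iff $(M,N)$ has a weighting for $[a,b]=[0,1]$. This can be decided in polynomial time.

*Proof.* An inclusion followed by a covering map is locally injective. So the condition is necessary by Theorem 1.

Conversely, Theorem 1 gives a connected cover $\tilde G$ of $G$ and a locally injective $f:\tilde G\to H$. We complete $f$ to a covering map in the usual way [19]. For each edge $pq$ of $H$, the edges between $f^{-1}(p)$ and $f^{-1}(q)$ form a matching. Add isolated vertices to make all the fibers equal in size, and extend each matching to a perfect one. The result is a cover of $H$, and one of its components contains $\tilde G$. ∎

**Complexity Analysis.** The algorithm does not output the cover. The following bounds show that it could not do so in polynomial time.

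**Theorem 4.** Fix $a$ and $b$. Let $G$ and $H$ be connected graphs with $m\ge1$ and $m'\ge1$ edges. If some finite cover of $G$ has an $[a,b]$-homomorphism to $H$, then one with $2^{O(mm')}$ sheets does.

Conversely, let $*\in\{I,S\}$ and $n\ge1$. There is a connected graph $G$ with $O(n)$ edges and maximum degree at most $6$ such that some finite cover of $G$ has a homomorphism of kind $*$ to $H_*$, and every such cover has a multiple of $2^n$ sheets.

*Proof Sketch.* For the upper bound, clear the denominators of a basic solution and apply Lemma 2. For the lower bound, use an additive system that halves a variable repeatedly. ∎

For each of the hosts $H_I$ and $H_S$, the worst-case number of sheets is therefore $2^{\Theta(m)}$.

## VI. Conclusion

We have shown that the locally injective and locally surjective comparisons of degree matrices are decided by a linear program of polynomial size, and that both problems are P-complete. We have also used the criterion to decide containment between finite covers and to bound the size of these covers.

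Our proof needs the allowed multiplicities to form an interval, since Lemma 1 rounds an average up or down. It would be interesting to classify the sets of multiplicities for which comparison remains tractable. It also remains to find the exact exponent in Theorem 4 when the host grows with the guest.

## Appendix

### A. Proof of Lemma 2

Let $\tilde G$ be a $d$-sheeted cover of $G$, and let $f:\tilde G\to H$ be an $[a,b]$-homomorphism. Say that a vertex has type $(u,p)$ if it lies over $u$ and is mapped to $p$. Let $x(u,p)$ count the vertices of this type. Let $y(u,p;v,q)$ count the ordered pairs of adjacent vertices of types $(u,p)$ and $(v,q)$.

Condition (W1) holds because adjacency is symmetric and $f$ is a homomorphism. A vertex over $u$ has exactly $A_G(u,v)$ neighbors over $v$, which gives (W2). A vertex mapped to $p$ has between $a$ and $b$ neighbors mapped to $q$ if $pq$ is an edge, and none otherwise. This gives (W3). The mass is $d$.

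Conversely, let $(x,y)$ be an integral weighting of mass $d$. By (W1) and (W2), $y(u,p;v,q)=0$ unless $uv$ and $pq$ are edges and $x(u,p)>0$. For each $(u,p)$ with $c=x(u,p)>0$, consider the matrix

$$B(v,q)=y(u,p;v,q),\qquad v\in\Gamma(u),\ q\in\Gamma(p).$$

Its row sums equal $c$ by (W2), and its column sums lie in $[ac,bc]$ by (W3). Lemma 1 gives functions $g_{u,p,\tau}:\Gamma(u)\to\Gamma(p)$ for $1\le\tau\le c$. The vertices of $\tilde G$ are all the triples $(u,p,\tau)$.

Treat each edge $uv$ of $G$ once. For each ordered pair $(p,q)$ of adjacent vertices of $H$, consider the two sets

$$\{(u,p,\tau): g_{u,p,\tau}(v)=q\}\quad\text{and}\quad\{(v,q,\tau'): g_{v,q,\tau'}(u)=p\}.$$

Their sizes are $y(u,p;v,q)$ and $y(v,q;u,p)$, which are equal by (W1). Join the two sets by a perfect matching.

Now $(u,p,\tau)$ has exactly one incident edge for each $v\in\Gamma(u)$, and no others. That edge leads to a vertex whose first two coordinates are $v$ and $g_{u,p,\tau}(v)$. So $\tilde G$ is simple, and the first coordinate is a covering map with $d$ sheets. The second coordinate is an $[a,b]$-homomorphism to $H$, by part 1 of Lemma 1. By construction, there are $x(u,p)$ vertices of type $(u,p)$. ∎

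### B. Proof of Lemma 3

Let the blocks of $G$ be $V_1,\dots,V_k$, and let those of $H$ be $W_1,\dots,W_l$.

Given a weighting $(x,y)$ of $(A_G,A_H)$, define

$$X(i,r)=\sum_{u\in V_i,\,p\in W_r}x(u,p),\qquad Y(i,r;j,s)=\sum_{u\in V_i,\,p\in W_r}\ \sum_{v\in V_j,\,q\in W_s}y(u,p;v,q).$$

Then $X\neq0$ and $Y$ is symmetric. If $n_{rs}=0$, there is no edge between $W_r$ and $W_s$, so $Y(i,r;j,s)=0$.

To obtain (W2) for $(X,Y)$, sum (W2) for $(x,y)$ over $u\in V_i$, $p\in W_r$ and $v\in V_j$, and use $\sum_{v\in V_j}A_G(u,v)=m_{ij}$. To obtain (W3), sum (W3) for $(x,y)$ over $u\in V_i$, $p\in W_r$ and $q\in W_s$, and use $\sum_{q\in W_s}A_H(p,q)=n_{rs}$.

Conversely, let $(X,Y)$ be a weighting of $(M,N)$. Put $e_{ij}=|V_i|\,m_{ij}$ and $e'_{rs}=|W_r|\,n_{rs}$. These numbers count ordered adjacent pairs, so $e_{ij}=e_{ji}$ and $e'_{rs}=e'_{sr}$. For $u\in V_i$, $v\in V_j$, $p\in W_r$ and $q\in W_s$, define

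$$x(u,p)=\frac{X(i,r)}{|V_i||W_r|},\qquad y(u,p;v,q)=\begin{cases}\dfrac{Y(i,r;j,s)}{e_{ij}\,e'_{rs}}&\text{if }uv\text{ and }pq\text{ are edges,}\\[2mm]0&\text{otherwise.}\end{cases}$$

Clearly $x\ne0$ and (W1) holds. Note that $Y(i,r;j,s)=0$ whenever $m_{ij}=0$ or $n_{rs}=0$. For an edge $uv$ we therefore have

$$\sum_q y(u,p;v,q)=\sum_{s:\,n_{rs}>0}\frac{n_{rs}\,Y(i,r;j,s)}{e_{ij}\,|W_r|\,n_{rs}}=\frac{m_{ij}\,X(i,r)}{e_{ij}\,|W_r|}=x(u,p).$$

This is (W2). For an edge $pq$ we have

$$\sum_v y(u,p;v,q)=\sum_{j:\,m_{ij}>0}\frac{m_{ij}\,Y(i,r;j,s)}{|V_i|\,m_{ij}\,e'_{rs}}=\frac{\sum_jY(i,r;j,s)}{|V_i||W_r|\,n_{rs}}.$$

By (W3) for $(X,Y)$, this is at least $a\,x(u,p)$, and it is at most $b\,x(u,p)$ when $b$ is finite. This is (W3). For non-edges, the conditions hold because all their terms are zero. ∎

### C. Proof of Lemma 4

In a cover of $K$ or of $G$, we call a vertex an equation vertex, a variable or a marked variable according to the vertex below it.

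**Part 1.** Fix a map from a $d$-sheeted cover of $G$ to $H_*$. We claim that the three variables adjacent to any equation vertex are sent bijectively to $t,f_1,f_2$, and that marked variables are sent to $t$.

Let $*=I$. A locally injective homomorphism cannot decrease degrees, so equation vertices are sent into $C$. Their adjacent variables have degree at least $3$, so they are not sent to leaves. They are therefore sent injectively into $\{t,f_1,f_2\}$. A marked variable has degree $4$, so it is sent to $t$.

Let $*=S$. A locally surjective homomorphism cannot increase degrees, so leaves are sent to leaves. Every other vertex is adjacent to a leaf, so it is sent to a non-leaf. Hence a vertex with $\lambda$ attached leaves is sent to a vertex with at most $\lambda$ attached leaves. It follows that variables are sent into $\{t,f_1,f_2\}$ and that marked variables are sent to $t$. Equation vertices must then be sent to $c$. By local surjectivity, their three adjacent variables are sent onto $t,f_1,f_2$. This proves the claim.

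Let $\rho_v$ be the fraction of the $d$ vertices over the variable $v$ that are sent to $t$. For an equation $E$, each of the $d$ vertices over $E$ has exactly one adjacent variable sent to $t$. The fiber of $E$ is perfectly matched to the fiber of each $v\in E$, so $\sum_{v\in E}\rho_v=1$. Marked variables have $\rho_v=1$. Thus $\rho$ restricts to a solution of $\mathcal E$.

**Good homomorphisms.** For the other two parts, let $\tilde K$ be a finite or infinite cover of $K$. Call $g:\tilde K\to K_{3,3}$ *good* if it is a locally injective homomorphism that sends equation vertices into $C$ and marked variables to $t$.

Attaching leaves to $\tilde K$ as in the definition of $G$ gives a cover of $G$. A good $g$ yields a map from this cover to $H_*$, as follows.

- For $*=I$, each vertex of $\tilde K$ has degree, counting its leaves, at most that of its image in $H_I$. Send its leaves injectively to the unused neighbors of that image.
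- For $*=S$, replace every image $c_i$ by $c$. Each vertex has at least as many attached leaves as its image, so we can send its leaves onto those of the image. Every variable has a neighbor sent to $c$, and every equation vertex has neighbors sent to $t$, $f_1$ and $f_2$. So the result is locally surjective.

**Part 2.** Take a rational solution $\rho$ of $\mathcal E$, and extend it by $o=o'=0$ and $w=1$. Put $\pi_v(t)=\rho_v$ and $\pi_v(f_1)=\pi_v(f_2)=(1-\rho_v)/2$. With $q$ ranging over $\{t,f_1,f_2\}$, we have

$$\sum_q\pi_v(q)=1\ \text{ for every }v,\qquad\sum_{v\in E}\pi_v(q)=1\ \text{ for every }E\text{ and }q.$$

Define

$$x(v,q)=\pi_v(q),\qquad x(E,c_i)=\tfrac13,\qquad y(v,q;E,c_i)=y(E,c_i;v,q)=\tfrac13\pi_v(q)\ \text{ for }v\in E,$$

and let all other weights be zero.

We check that this is a weighting of $(A_K,A_{K_{3,3}})$ for the interval $[0,1]$. Condition (W1) is clear. Condition (W2) is immediate at $(v,q)$, and at $(E,c_i)$ it follows from the first identity. Condition (W3) holds at $(v,q)$ because $v$ has degree at most $3$, and at $(E,c_i)$ it follows from the second identity.

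Scale the weighting to be integral and apply Lemma 2. Since $x(E,q)=0$, and $x(w,p)=0$ for marked $w$ and $p\ne t$, the resulting homomorphism is good.

**Part 3.** Root the tree $T_K$ at an equation vertex and send the root to $c_1$. Define $g$ outwards from the root. We maintain that lifts of the variables $w$ are sent to $t$, and that lifts of the variables $o$ and $o'$ are sent into $\{f_1,f_2\}$.

A variable vertex has at most two children. Send them to distinct vertices of $C$, different from the image of its parent.

At an equation vertex, at most one neighbor already has an image. Suppose the equation is $o+o'+w=1$. Then we can complete this to a bijection onto $\{t,f_1,f_2\}$ that sends $w$ to $t$. Any other equation contains at least two variables of $\mathcal E$, so at least one of these has no image yet. We can then complete to a bijection onto $\{t,f_1,f_2\}$ in which a variable of $\mathcal E$ is sent to $t$.

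The resulting $g$ is good, so $T_G$ has a map to $H_*$. Since $T_G$ is a tree, this map lifts through the covering $T_{H_*}\to H_*$. The covering is bijective on neighborhoods, so the lift is a map of the same kind. ∎

### D. Proof of Theorem 3

Membership in P is Theorem 2. For hardness, we reduce from the value problem for circuits with constant inputs, NOT gates and binary AND gates. This problem is P-complete [14].

Start with the equation $h+h=1$. For each gate $g$, including the inputs, introduce variables $z_g$ and $\hat z_g$ and the equation $z_g+\hat z_g=h$. Then add the following equations.

- For a false input $g$, add $z_g+z_g=z_g$.
- For a true input $g$, and also for the output gate $g$, add $\hat z_g+\hat z_g=\hat z_g$.
- For $g=\neg g'$, add $z_g+z_{g'}=h$.
- For $g=g'\wedge g''$, add $z_g+s=z_{g'}$, $\;z_g+s'=z_{g''}$ and $s+s''=\hat z_{g''}$, with fresh variables $s,s',s''$.

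The last three equations can be satisfied iff $z_g\le z_{g'}$, $\;z_g\le z_{g''}$ and $z_g\ge z_{g'}+z_{g''}-h$.

By induction over the circuit, the equations other than the one for the output have a unique solution. In it, $z_g=h$ if $g$ is true and $z_g=0$ otherwise. So the whole system is solvable iff the output is true. Its incidence graph is connected through $h$.

Lemma 5 turns this system into a unit system $\mathcal E$. Let $G=G_*(\mathcal E)$ and output $(A_G,A_{H_*})$. All these steps take logarithmic space.

By Theorem 1, $A_G\to A_{H_*}$ iff some finite cover of $G$ has a homomorphism of kind $*$ to $H_*$. By parts 1 and 2 of Lemma 4, this holds iff $\mathcal E$ is solvable, that is, iff the output is true. Part 3 of Lemma 4 shows that the promise always holds. ∎

### E. Proof of Theorem 4

For the upper bound, consider the weightings of $(A_G,A_H)$ of mass $1$. One exists by Lemma 2 and scaling. Keep a single unknown for each pair $y(u,p;v,q)=y(v,q;u,p)$ in which $uv$ and $pq$ are edges. Omit the trivial constraints for non-edges, add slack variables to (W3), and express the mass by $\sum_px(u_0,p)=1$ for one vertex $u_0$. This gives an integer system of equations in non-negative unknowns.

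We bound the $\ell_1$-norms of its columns. There are $O(mm')$ columns for $y$ and for the slack variables, each of norm at most $6$. The column of $x(u,p)$ has norm $O(1+\deg u+\deg p)$. Since $G$ and $H$ are connected, the sum of all the column norms is $O(mm')$.

The absolute value of a determinant is at most the product of its column norms, and $\lambda\le2^\lambda$ for all $\lambda\ge0$. So every square submatrix has determinant at most $2^{O(mm')}$ in absolute value. By Cramer's rule, a basic feasible solution has a common denominator $d\le2^{O(mm')}$. Multiplying by $d$ gives an integral weighting of mass $d$, and Lemma 2 gives the cover.

For the lower bound, take the additive system with $z_1=h$ and the equations

$$h+h=1,\qquad z_{i+1}+z_{i+1}=z_i\quad(1\le i<n).$$

Its unique solution has $z_n=2^{-n}$. Let $\mathcal E$ be the unit system given by Lemma 5, and let $G=G_*(\mathcal E)$. This graph has $O(n)$ edges and maximum degree at most $6$.

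By part 2 of Lemma 4, some finite cover of $G$ has a homomorphism of kind $*$ to $H_*$. By part 1, if such a cover has $d$ sheets, then $2^{-n}$ is an integer multiple of $1/d$. Hence $2^n$ divides $d$. ∎
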